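\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\GG{\mathbb G}
\def\bS{\mathbb S}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\sK{\mathsf K}
\def\fa{\mathfrak a}

\begin{document}

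\title[Coisotropic subvarieties in families of Kummer type]{Algebraically coisotropic subvarieties in locally complete families of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin conjectured that, in a projective irreducible holomorphic symplectic manifold of dimension $2k$, the points whose orbit under rational equivalence has dimension at least $r$ fill out a locus of dimension $2k-r$. We prove this, for all $r$, for every polarized manifold of Kummer type whose polarization has square and divisibility $(2k+2,k+1)$, $(4k+4,k+1)$ or $(6k+6,2k+2)$. These manifolds form three infinite series of locally complete families. A very general member has Picard rank one, and we show that it is in generically finite correspondence with a product of $K3$ surfaces, compatibly with rational equivalence. The correspondence is built from Brill-Noether loci on a noncommutative abelian surface.
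\end{abstract}

\maketitle

\section{Introduction}

A subvariety of an {\it irreducible holomorphic symplectic (IHS) manifold} is called {\it constant cycle} if its points are rationally equivalent in the ambient manifold. Such a subvariety is isotropic, so large orbits for rational equivalence occur only along special loci. For a projective IHS manifold $X$ of dimension $2k$, let $\bS_r(X)$ be the set of points whose orbit has dimension at least $r$. Voisin \cite[Thm.~1.3]{V2} proved that $\dim\bS_r(X)\leq 2k-r$, and that a component of dimension $2k-r$ is {\it algebraically coisotropic}, with constant cycle fibres of dimension $r$. She predicted that such components always exist.

\begin{conjecture}{\rm(\cite[Conj.~0.4]{V2})}\label{conj}
One has $\dim\bS_r(X)=2k-r$ for $0\leq r\leq k$.
\end{conjecture}

Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} constructed such components, birational to $\PP^r$-bundles, in the Hilbert scheme of a general polarized $K3$ surface and, for $r<k$, in the generalised Kummer manifold $K^k(A)$ of a general polarized abelian surface. Lin treated $K^k(A)$ for all $r$, and Lagrangian fibrations for $r=k$ \cite{L1,L2}. Moduli spaces of stable objects on $K3$ surfaces were settled by Shen, Yin and Zhao \cite{SYZ}; see \cite{CLZZ} for twisted $K3$ surfaces. The case $r=1$ is known for all projective manifolds of $K3^{[k]}$ or Kummer type \cite{CMP,MP}. For Albanese fibres of moduli spaces of sheaves on abelian surfaces, Mongardi, Pacienza and Pertusi \cite{MPP} derive Conjecture \ref{conj} from a conjecture on second Chern classes; see also \cite{CLZ}.

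A manifold of Kummer type obtained from a projective surface has Picard rank at least two. It therefore lies on a divisor in the four-dimensional moduli space of polarized manifolds. Certain projective bundles deform away from these divisors \cite{LP}, which gives particular values of $r$. However, we are aware of no locally complete family of manifolds of Kummer type of dimension at least eight for which the whole conjecture has been established. We prove it for three infinite series of such families.

\begin{thm}{\rm(cf. Theorem \ref{thm:main})}\label{uno}
Let $X$ be a manifold of Kummer type of dimension $2k\geq4$, with a primitive polarization $H$ whose Beauville-Bogomolov square and divisibility satisfy
\begin{equation}\label{eq:types}
(q(H),\dv(H))\in\{(2k+2,\,k+1),\ (4k+4,\,k+1),\ (6k+6,\,2k+2)\}.
\end{equation}
Then $\dim\bS_r(X)=2k-r$ for every $0\leq r\leq k$. In particular, $X$ contains algebraically coisotropic subvarieties with constant cycle fibres in every codimension $r\leq k$.
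\end{thm}

No generality assumption is made on $(X,H)$. Set $m:=k+1$. The first type in \eqref{eq:types} occurs when $-1$ is a square modulo $m$. The second occurs when $m$ is odd and $-2$ is a square modulo $m$, and the third when $m$ is prime to $6$ and $-3$ is a square modulo $m$. The theorem thus covers entire moduli spaces for $\dim X=4,8,12,16,18,20,24,32,36,\dots$, for instance whenever $m$ is an odd prime not congruent to $23$ modulo $24$.

Theorem \ref{uno} follows from a description of the very general member, which gives in particular a surface decomposition in the sense of \cite{V3}.

\begin{thm}{\rm(cf. Theorem \ref{thm:main})}\label{due}
Let $(X,H)$ be very general among the pairs satisfying \eqref{eq:types}. There are projective $K3$ surfaces $\Sigma_1,\dots,\Sigma_k$, a projective variety $\widetilde X$, and generically finite surjective morphisms
\[
X\xleftarrow{\ \varphi\ }\widetilde X\xrightarrow{\ (\pi_i)\ }\Sigma_1\times\dots\times\Sigma_k,
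\]
such that the class of $\varphi(z)$ in $\CH_0(X)$ depends only on the classes of the points $\pi_i(z)$ in $\CH_0(\Sigma_i)$.
\end{thm}

The proof runs as follows. We realize $X$ as the Albanese fibre of a moduli space $M(v)$ of objects in a noncommutative deformation of an abelian surface. These deformations are due to Bayer, Perry, Pertusi and Zhao. Their work is announced in \cite{Pe}, and we construct the part that we need. The Mukai vectors that survive the deformation form a positive definite lattice $N$ of rank two, whose discriminant is $4$, $8$ or $3$ in the cases \eqref{eq:types}. We show that a general object with a long Mukai vector is an extension of two objects with shorter ones, which lie on a Brill-Noether locus of the expected codimension. A variant of an argument of Voisin \cite{V1} shows that the property in Theorem \ref{due} passes to such extensions. The induction ends with $K3$ surfaces and with the abelian fourfold $J$ of autoequivalences, which we treat by means of rational curves in a sixfold containing $J/\pm1$ birationally. A last argument compares rational equivalence in $M(v)$ and in $X$.

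Induction by extensions in a rank two lattice is used, for other purposes, in \cite{LLPZ}. The rank estimates for two-forms follow O'Grady \cite{OG} and \cite{SYZ}. The fourfolds $J$ are those studied by Markman \cite{M3}, and the sixfolds are modelled on the double covers of \cite{MRS}; see also \cite{FF,GR}.

We do not prove Conjecture \ref{conj} for arbitrary polarizations of Kummer type: for a general lattice $N$ the induction stops at moduli spaces of large dimension. Moreover, in contrast with \cite{KLM}, we do not claim that the constant cycle fibres are rational.

Section \ref{sec:gen} collects the tools on zero-cycles. Section \ref{sec:nc} constructs the noncommutative surfaces and computes their Grothendieck groups. Section \ref{sec:J} deals with $J$, and Section \ref{sec:BN} carries out the induction. Theorems \ref{uno} and \ref{due} are proved in Section \ref{sec:main}.

\section{Generalities on zero-cycles}\label{sec:gen}

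We work over $\CC$. Chow and Grothendieck groups have rational coefficients; by Roitman's theorem this does not affect orbits in an IHS manifold. A projective $K3$ surface $\Sigma$ carries the Beauville-Voisin class $o_\Sigma$. Every curve in $\Sigma$ contains a point of class $o_\Sigma$, and constant cycle curves are Zariski dense in $\Sigma$ \cite[\S2]{V1}.

Fix a projective $K3$ surface $S$ with a symplectic form, and set $\GG:=\CH_0(S)/\QQ o_S$. A {\it cycle map} on a smooth variety $Z$ is a map $c:Z\to\GG$ induced by a class in $\CH^2(Z\times S)$. This class also induces a holomorphic two-form $\sigma_Z$ on $Z$. Singular varieties are tacitly replaced by resolutions, and products carry the sum of the cycle maps. We use two standard facts, due to Mumford \cite{Mu}.

\begin{itemize}
\item[(M1)] The form $\sigma_Z$ depends only on the function $c$. It is additive in $c$ and compatible with pullback.
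\item[(M2)] The condition $c(z)=c'(z')$ defines a countable union of closed subsets of $Z\times Z'$. Hence, if $c(Z)$ lies in a countable union of sets $c_n(Z_n)$, then a generically finite cover of $Z$ maps to some $Z_n$, compatibly with the cycle maps. In particular, the rank of $\sigma_Z$ is at most $\dim Z_n$.
\end{itemize}

Consequently, if $\sigma_Z$ is generically nondegenerate, then $Z$ is not covered by curves on which $c$ is constant.

\begin{defn}
The pair $(Z,c)$ has {\it length at most $e$} if there are projective $K3$ surfaces $\Sigma_i$ with cycle maps $c_i$, and an element $\gamma\in\GG$, such that
\[
c(Z)\subset\gamma+c_1(\Sigma_1)+\dots+c_e(\Sigma_e).
\]
It is {\it decomposable} if moreover $\dim Z=2e$ and $\sigma_Z$ is generically nondegenerate.
\end{defn}

It suffices to test the inclusion at very general points. Both notions are therefore insensitive to passing to dense open subsets or to generically finite covers. If $Z$ is decomposable, (M1) and (M2) give dominant generically finite maps
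\begin{equation}\label{eq:corr}
Z\longleftarrow\widetilde Z\longrightarrow\Sigma_1\times\dots\times\Sigma_e,
\qquad c=\gamma+\textstyle\sum c_i\ \text{ on }\widetilde Z,
\end{equation}
and all the forms $\sigma_{\Sigma_i}$ are nonzero. The next lemma adapts \cite[Thm.~2.1]{V1}.

\begin{lemma}\label{lem:red}
Let $Z$ be decomposable of dimension $2e$. There is a dense open set $U\subset Z$ with the following property. Let $W\subset Z$ be an irreducible subvariety meeting $U$, and let $W\dashrightarrow Y$ be dominant with general fibres of dimension $s$. If $c|_W$ is the pullback of a cycle map on $Y$, then $Y$ has length at most $e-s$.

If $Z$ is a product of two decomposable varieties, $U$ can be taken to be a product.
\end{lemma}

\begin{proof}
Choose $U$ so that, over $U$, the left map in \eqref{eq:corr} is surjective and the right one is quasi-finite. For very general $y\in Y$, we obtain a closed irreducible set $F\subset\prod\Sigma_i$ of dimension at least $s$ on which $\gamma+\sum c_i$ equals $c(y)$. We claim that $F$ has a point with $s$ coordinates of Beauville-Voisin class. This proves the lemma, as there are finitely many choices for the positions of these coordinates.

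Let $s\geq1$, and assume that the first projection $F\to\Sigma_1$ is not constant. If its image is a curve, let $F'$ be a component of the fibre over a point of class $o_{\Sigma_1}$. If it is surjective, then $F\to\prod_{i>1}\Sigma_i$ is generically finite, because $\Sigma_1$ is not covered by curves on which $c_1$ is constant. In this case, take a constant cycle curve whose preimage in $F$ has a component $F'$ meeting the quasi-finite locus. In both cases the image of $F'$ in $\prod_{i>1}\Sigma_i$ has dimension at least $s-1$, and $\sum_{i>1}c_i$ is constant on it. The claim follows by induction.
\end{proof}

We shall also use the following results.

\begin{thm}\label{thm:K3}
Let $Y$ be a smooth projective moduli space of Bridgeland stable objects on a $K3$ surface $\Sigma$, with $\dim Y=2n$.
\begin{itemize}
\item[(i)] {\rm(Marian-Zhao \cite{MZ})} Two points of $Y$ are rationally equivalent if and only if the corresponding objects have the same $c_2$ in $\CH_0(\Sigma)$.
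\item[(ii)] {\rm(Li-Zhang \cite[Thm.~3.1 and Pf. of Thm.~1.1]{LZ})} If $E\in\bS_r(Y)$, then modulo $o_\Sigma$ the class $c_2(E)$ is a sum of $n-r$ points.
\end{itemize}
\end{thm}

\section{Noncommutative abelian surfaces}\label{sec:nc}

Set $m:=k+1\geq3$. Fix integers $l$ and $d$ such that
\begin{equation}\label{eq:d}
\Delta:=4md-l^2>0\qquad\text{and}\qquad d>m\Delta.
\end{equation}
Let $(A,L)$ be a polarized abelian surface with $\NS(A)=\ZZ L$ and $L^2=2d$. In the Mukai lattice of $A$, consider
\[
v:=(1,0,-m),\qquad N:=\ZZ v+\ZZ(0,L,-l),\qquad T:=N^\perp.
\]
The lattice $N$ is positive definite of discriminant $\Delta$. Let $\mathfrak r_k$ be the class of a general curve contracted by the Hilbert-Chow morphism of $K^k(A)$. The Mukai isometry $v^\perp\simeq H^2(K^k(A),\ZZ)$ identifies $T$ with the orthogonal complement of the curve class
\[
R:=L-l\,\mathfrak r_k,\qquad q(R)=\Delta/2m.
\]
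We call $x\in N$ {\it small} if $0<x^2\leq v^2$, and we set $n_x:=x^2/2+1$.

By \cite[Thm.~15.2]{Br}, the derived category $D(A)$ has a stability condition whose central charge is the orthogonal projection to $N_{\mathbb R}\simeq\CC$. Stability on $A$ always refers to this condition. For an algebraic class outside $N$, the component orthogonal to $N$ has square at most $-2d/\Delta<-2m$. Classes of stable objects have nonnegative square. Therefore:
\begin{equation}\label{eq:inN}
\text{a stable object whose central charge has length $\leq|v|$ has class in $N$.}
\end{equation}
In particular, the stability condition is general for every small class $x$. Let $M_0(x)$ be the moduli space of stable objects of class $x$; it is smooth of dimension $2n_x$. Set $\fa(E):=(\det E,\det\widehat E)$, where $\widehat E$ is the Fourier-Mukai transform. The following facts are proved in \cite{MYY1,MYY2}, \cite[\S4]{Y1} and \cite{Y2}.

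\begin{itemize}
\item[(a)] Semistable objects of class $x$ have a projective coarse moduli space. If $x$ is primitive, $M_0(x)$ is irreducible and projective, with Albanese map $\fa$. The fibres are points if $x^2=2$, $K3$ surfaces if $x^2=4$, and manifolds of Kummer type otherwise.
\item[(b)] The second cohomology of the Albanese fibre of $M_0(v)$ is $v^\perp$. The resulting identification with $H^2(K^k(A),\ZZ)$ is a composition of isometries induced by birational maps and of reflections in prime exceptional divisors. It is thus a parallel transport operator \cite{M2}.
\item[(c)] Let $J_0:=A\times\widehat A$ act by translation and tensor product. For $E$ of class $x$, the map $j\mapsto\fa(jE)-\fa(E)$ is an isogeny. It depends only on $x$, additively, and its kernel is killed by $x^2/2$.
\end{itemize}

We now deform $D(A)$, following the idea of Bayer, Perry, Pertusi and Zhao. The base $(B,0)$ will freely be replaced by \'etale neighbourhoods of $0$. Categories are enhanced, and we refer to \cite[\S3]{BP} for group actions in families.

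\begin{prop}\label{prop:family}
There are a projective family of $K3$ surfaces $\cS\to B$ over a smooth fourfold, and a $\ZZ/2$-action $\iota$ on $D(\cS)$, with the following properties.
\begin{itemize}
\item[(i)] The equivariant category $\A:=D(\cS)^\iota$ is smooth and proper over $B$, with Serre functor $[2]$ and central fibre $D(A)$. The dual $\ZZ/2$-action, denoted by $-1$, extends $(-1)_A^*$.
\item[(ii)] Let $p:\A\to D(\cS)$ be the forgetful functor, and $T_S$ the saturation of $p(T)$. Then $T_S\subset H^2(S_0,\ZZ)$, and the period map of $\cS$ is a local isomorphism to the period domain of $T_S$.
\end{itemize}
\end{prop}

\begin{proof}
The derived category of the Kummer surface of $A$ is $D([A/\pm1])$. Let $\iota$ be the twist by the sign character. Its equivariant category is $D(A)$, cf. \cite{BO}. If $p^*$ denotes the adjoint of $p$, then $pp^*=1\oplus\iota$ and $p^*p=1\oplus(-1)$.

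The lattice $T_S$ has rank six, is fixed by $\iota$, and contains the transcendental lattice. It has no algebraic class $y$ of square $-2$, since $p^*y\in T$ would be algebraic of square $-4>-2m$. Its orthogonal complement is indefinite of rank $18$, with discriminant group of length at most six, so it contains a hyperbolic plane \cite[Cor.~1.13.5]{Ni}. By the derived Torelli theorem, we may pass to a Fourier-Mukai partner $S_0$ on which this plane is $H^0\oplus H^4$. Using the Weyl group, we may also assume that $T_S^\perp$ contains an ample class. Let $\cS\to B$ be the family of deformations of $S_0$ keeping $T_S^\perp$ algebraic.

We extend $\iota$ as in \cite{LO}. It identifies $S_0$ with a fine moduli space of complexes on $S_0$. The classes in $\iota(H^0\oplus H^4)$ stay algebraic, so this space deforms to a family of fine moduli spaces $\cS'\to B$, with $D(\cS')\simeq D(\cS)$. As $\iota$ fixes $T_S$, the two families have the same periods, and $\cS'\simeq\cS$. The relation $\iota^2\simeq\mathrm{id}$ persists because $\HH^1(S_0)=0$. The obstruction to obtaining a group action vanishes at $0$, hence on an \'etale neighbourhood. Finally, the Serre functor of $\A$ is $[2]$ because $\iota$ preserves the symplectic form.
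\end{proof}

An object $E\in\A_t$ has {\it class} $x\in N$ if $pE$ has Mukai vector $p(x)$. It is {\it simple} if it has no negative self-extensions and $\Hom(E,E)=\CC$. Taking $S=S_t$ in \S\ref{sec:gen}, we define
\[
c(E):=\ch_2(pE)\in\GG.
\]
This is additive in exact triangles, and is a cycle map on every family of objects.

\begin{lemma}\label{lem:moduli}
\begin{itemize}
\item[(i)] Simple objects with class in $N$ are parametrized by an algebraic space $\M$, smooth over $B$. The two-form induced by $c$ on $\M_t$ is nondegenerate.
\item[(ii)] The identity component $J$ of the group of autoequivalences of $\A$ is an abelian scheme over $B$, with central fibre $J_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Both spaces are representable by \cite{TV}. For simple $E$, the composition
\[
\Ext^2(E,E)\longrightarrow\Ext^2(pE,pE)\xrightarrow{\ \mathrm{tr}\ }H^2(\cO_{S_t})
\]
is the Serre trace, hence an isomorphism. It takes an obstruction to deforming $E$ to the obstruction to deforming $\det pE$. The latter vanishes, since $p(N)\subset T_S^\perp$. The form induced by $c$ is a nonzero multiple of the trace pairing on $\Ext^1(E,E)$, cf. \cite[Ch.~10]{HL}, which is nondegenerate by Serre duality. This proves (i).

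The involution $-1$ splits the Hochschild cochain complex of $\A$ into two perfect complexes. At $0$, their cohomology lies in even and in odd degree, respectively. Hence the Hochschild cohomology of $\A$ is locally free near $0$ and commutes with base change; the same holds for Hochschild homology. The Lie algebra $\HH^1$ of $J$ is thus a vector bundle, so $J$ is smooth. Its central fibre is $J_0$, and (ii) follows after shrinking $B$.
\end{proof}

The space $\M$ is not separated. However, there are no nonzero maps between distinct stable objects of the same phase, and this vanishing is an open condition. So every compact subset of $M_0(x)$ has a Hausdorff neighbourhood in $\M$. For a primitive small class $x$ and for $t$ near $0$, the space $M_0(x)$ therefore deforms to a compact open subspace $M_t(x)\subset\M_t$. This is K\"ahler and Moishezon, hence projective. For any small $x$, a connected component of $M_0(x)$ determines an irreducible component of $\M_t$, which we call its {\it continuation}.

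From now on $t$ is close to $0$, and $J$ stands for $J_t$. Write $K_0(\A_t)=\sK^+\oplus\sK^-$ for the eigenspaces of $-1$, and let $\alpha(E)\in\sK^-$ be the second component of $[E]$.

\begin{prop}\label{prop:K0}
There is an isomorphism $\sK^-\simeq J(\CC)\otimes\QQ$ under which, on every family of objects, a multiple of $\alpha$ is a morphism to $J$. There are a biadditive map $\langle\,,\rangle:J\times\sK^-\to\GG$ and elements $\psi_x\in\operatorname{End}(J)_\QQ$, linear in $x\in N$ and invertible for small $x$, such that for $E$ of class $x$
\begin{equation}\label{eq:action}
\alpha(jE)=\alpha(E)+\psi_x(j),\qquad
c(jE)=c(E)+\langle j,\alpha(E)\rangle+Q_x(j),
\end{equation}
where $Q_x(j):=\frac12\langle j,\psi_x(j)\rangle$. The element $[E]\in K_0(\A_t)$ is determined by $x$, $\alpha(E)$ and $c(E)$.
\end{prop}

\begin{proof}
The universal autoequivalence is a family on $J$, twisted by a Brauer class $\beta$. It gives a functor $D(J,\beta)\to\A_t^{\mathrm{op}}\otimes\A_t$. For $t=0$ this is Orlov's equivalence \cite{Or}, so it is an equivalence for $t$ near $0$.

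We use noncommutative Chow motives with rational coefficients \cite{Ta}. They contain Chow motives modulo Tate twists as a full subcategory, and are unaffected by Brauer classes \cite{TVdB}. If $\mathbf A$ is the motive of $\A_t$, then $\mathbf A^\vee\otimes\mathbf A$ is the motive of $J$. An object $E\in M_t(v)$ has $\chi(E,E)\neq0$, so the unit is a summand of $\mathbf A^\vee$. Thus $\mathbf A$ is a summand of the motive of $J$.

A morphism between such summands that is bijective on Hochschild homology is an isomorphism. Indeed, homological and numerical equivalence agree on abelian varieties, numerical motives are semisimple, and numerically trivial endomorphisms are nilpotent by Kimura finiteness \cite{Ki,Ta}. Now write $\mathbf A=\mathbf A^+\oplus\mathbf A^-$. The family $j\mapsto jE$ defines a morphism $h_1(J)\to\mathbf A^-$. By (c), it is bijective on Hochschild homology for $t=0$, hence also for $t$ near $0$. It is therefore an isomorphism, and $\sK^-\simeq J(\CC)\otimes\QQ$. Its inverse is a correspondence with values in a summand of the motive of a curve, so it turns families of objects into morphisms.

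The relation $p^*p=1\oplus(-1)$ shows that $p$ kills $\sK^-$ and that $\kappa=\frac12p^*p\kappa$ for $\kappa\in\sK^+$. This gives the last assertion.

The group $K_0(\A_t)$ is a module over the Pontryagin ring $\CH_0(J)$, in which cycles of degree zero are nilpotent \cite{Bl}. The operator $\ell_j:=\log[j]$ is additive in $j$ and exchanges $\sK^+$ and $\sK^-$. The map $(s,j)\mapsto\ell_jp^*[\cO_s]$ is an algebraic family of homomorphisms parametrized by $s\in S_t$, so it does not depend on $s$. Hence $\ell_j$ kills every $\kappa\in\sK^+$ such that $p\kappa$ has zero Mukai vector. In particular it kills $\ell_{j'}\sK^-$ for all $j'$. It follows that $\psi_x(j):=\ell_j[E]^+$ depends only on $x$, linearly, and that
\[
[jE]=[E]+\ell_j[E]+\tfrac12\ell_j^2[E]^+.
\]
This is \eqref{eq:action}, with $\langle j,\alpha\rangle:=c(\ell_j\alpha)$. The differential of $\psi_x$ is the action of $\HH^1$ on the Chern character. It varies continuously with $t$, and is invertible at $t=0$ by (c).
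\end{proof}

At $t=0$ the map $\alpha$ agrees with $\fa$, up to isogeny and translation. By \eqref{eq:action}, a component of $\M_t$ of small class $x$ has an \'etale cover of the form $J\times K'$, where $\alpha=0$ on $K'$ and
\begin{equation}\label{eq:split}
c(jE)=Q_x(j)+c(E)\qquad\text{for }(j,E)\in J\times K'.
\end{equation}
The two factors are thus orthogonal and symplectic. For primitive $x$, we denote such a $K'\subset M_t(x)$ by $K_t(x)$; it is an Albanese fibre. Let $\Gamma\subset J$ be the finite group preserving $K_t(v)$.

\begin{cor}\label{cor:K}
Let $t$ be very general.
\begin{itemize}
\item[(i)] The manifold $K_t(v)$ is a very general deformation of the pair $(K^k(A),R)$.
\item[(ii)] The abelian fourfold $J$ is simple.
\item[(iii)] If $E,E'\in K_t(v)$ satisfy $c(E)=c(E')$, then $\sum_{\gamma\in\Gamma}[\gamma E]=\sum_{\gamma\in\Gamma}[\gamma E']$ in $\CH_0(K_t(v))$.
\end{itemize}
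\end{cor}

\begin{proof}
(i) The cycle map gives a locally constant family of morphisms of Hodge structures $T_S\otimes\QQ\to H^2(K_t(v),\QQ)$. At $t=0$ it is an isomorphism onto $T\otimes\QQ$. So the periods of $K_t(v)$ fill an open subset of the period domain of $T=R^\perp$, and we conclude by (b).

(ii) The Hodge group of $T_S$ is $\mathrm{SO}(T_S)$, and $Q_v$ embeds $T_S\otimes\QQ$ in $H^2(J,\QQ)$. Hence the complexified Hodge Lie algebra of $J$ has a factor $\mathfrak{so}_6\simeq\mathfrak{sl}_4$. This factor acts nontrivially on the first cohomology of a simple isogeny factor of $J$. A nontrivial symplectic representation of $\mathfrak{sl}_4$ has dimension at least eight, so $J$ is simple.

(iii) This is the argument of \cite{MZ}. Between distinct objects of $M_t(v)$ only $\Ext^1$ is nonzero. By \cite[Lemma~4]{M1}, the class of the point $E$ in $\CH_0(M_t(v))$ is therefore the top Chern class of $-\RHom(E,\mathcal E)$, where $\mathcal E$ is the universal object; if $\mathcal E$ is twisted, one pulls back to a Severi-Brauer variety. This class depends only on $[E]\in K_0(\A_t)$. By Proposition \ref{prop:K0}, $E$ and $E'$ are rationally equivalent in $M_t(v)$. Now pull back to $J\times K_t(v)$ and project to $K_t(v)$.
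\end{proof}

\begin{remark}\label{rem:isog}
Let $G\subset J_0$ be the kernel of an isogeny $A\to A'$, or the kernel of the dual of an isogeny $A'\to A$. Then $D(A)^G\simeq D(A')$, and the forgetful functor is pullback, respectively pushforward. The subgroup $G$ extends to $J$ and, as in Proposition \ref{prop:family}, the action of $G\rtimes\{\pm1\}$ extends to $\A$. So $\A^G$ is a deformation of $D(A')$ together with its involution. A connected finite cover of $J$ acts on it, compatibly with the forgetful functor.

The proof of Lemma \ref{lem:moduli} applies to $\A^G$, and the proof of its first part applies to $(\A^G)^{\pm1}$. Here the class and the cycle map of an object are those of its image in $\A$. In particular, the construction can be iterated.
\end{remark}

\section{Lagrangian surfaces in the fourfold of autoequivalences}\label{sec:J}

The following result will start the induction. It will also allow us to pass from $M_t(v)$ to its Albanese fibre.

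\begin{prop}\label{prop:J}
Let $x$ be small and let $t$ be very general. Then $(J,Q_x)$ is decomposable, and $J$ contains a surface on which $Q_x$ is constant.
\end{prop}

\begin{proof}
Both assertions are invariant under isogeny. We divide the proof into three steps.

\medskip
\noindent{\em STEP I: A sixfold with a symplectic involution.}

Write $x=(\rho,\lambda,s)$. Then $\rho\neq0$, since $(0,L,-l)^2>v^2$. The pullback of $x$ under multiplication by $\rho$ is
\[
\rho\,e^{\rho\lambda}\,(1,0,-n),\qquad n:=\rho^2x^2/2,
\]
and $(1,0,-n)$ is the pullback of $(1,0,-1)$ under an isogeny $A\to A'$ of degree $n$. Apply Remark \ref{rem:isog} twice, twisting the central fibre in between by a symmetric line bundle of class $\rho\lambda$. We obtain a deformation $\A'$ of $D(A')$ whose abelian scheme $J'$ is isogenous to $J$. The forgetful functor to $\A$ takes $(1,0,-1)$ to $\rho^3x$.

Set $\C:=(\A')^{\pm1}$. Its central fibre is the derived category of the Kummer surface of $A'$. The ideal sheaf of the origin is a simple object of $\C_0$, so it deforms; let $F\in\A'_t$ be the underlying symmetric object. For $j\in J'$, consider the induced object
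\[
g(j):=jF\oplus(-j)F\in\C_t.
\]
By \eqref{eq:action}, the function $c(g(j))-2\rho^3Q_x(j)$ is constant.

For $t=0$, take a stability condition on $A'$ making the sheaves $jF$ stable. It induces one on $\C_0$, in Bridgeland's component \cite{MMS}. The objects $g(j)$ with $2j\neq0$ are stable for it, and remain so after a small general perturbation. Their Mukai vector has square $4$, so they lie in a smooth projective moduli space of $K3^{[3]}$ type. This space deforms to a projective manifold $Y$ of $K3^{[3]}$ type parametrizing objects of $\C_t$. By semicontinuity, $g$ is a morphism to $Y$ outside a finite set, with fibres $\{\pm j\}$.

The cycle map on $Y$ induces a nonzero two-form, so the transcendental lattice of $Y$ has rank six. As in Proposition \ref{prop:family}, the algebraic Mukai lattice of $Y$ contains a hyperbolic plane. By \cite[Prop.~4]{Ad} and \cite[Thm.~1.2]{BM}, $Y$ is therefore a moduli space of Bridgeland stable objects on a $K3$ surface $\Sigma$. We write $c_2:Y\to\CH_0(\Sigma)/\QQ o_\Sigma$ for the corresponding cycle map.

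Twisting by the sign character fixes each $g(j)$ and preserves $c$. It thus defines a birational symplectic involution $\iota'$ of $Y$. At $g(j)$, the invariant tangent space is $\Ext^1(jF,jF)$, which has dimension four.

Let $Y^\circ$ be the locus where $\iota'$ is regular. Then $\iota'$ is an automorphism of $Y^\circ$, and
\begin{equation}\label{eq:indet}
Y\smallsetminus Y^\circ\subset\bS_2(Y).
\end{equation}
Indeed, $\iota'$ is a composition of flops between IHS manifolds. Every point of a flopping locus lies on a fibre component of dimension at least two \cite[Thm.~1.2]{Wi}, and the fibres are rationally chain connected \cite{HM}. For $y\notin Y^\circ$, apply this to the first flop whose locus contains the image of $y$.

\medskip
\noindent{\em STEP II: Either $g(J')\subset\bS_1(Y)$, or $g(D)\subset\bS_2(Y)$ for some prime divisor $D\subset J'$.}

Assume that $g(J')\not\subset\bS_1(Y)$. The manifold $Y$ has an ample uniruled divisor \cite[Thm.~1.1 and Rem.~1.3]{CMP}. Its pullback to $J'$ is a nonzero effective divisor; let $D$ be a component. The symplectic form of $J'$ does not vanish on $D$, so $Q_x|_D$ is not constant. Let $z=g(j)$ with $j\in D$ very general, and suppose that $z\notin\bS_2(Y)$.

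Choose a rational curve $C$ through $z$, with normalization $f_0:\PP^1\to C$ and $f_0(0)=z$. By \eqref{eq:indet}, we have $C\subset Y^\circ$. Moreover, $C$ is not fixed pointwise. Otherwise its preimage in $J'$ would be an irreducible double cover, as $J'$ has no rational curves. This cover would be ramified, so it would pass through a two-torsion point, and we would get $Q_x(j)=0$.

We define an equivariant stable map $f:\widetilde C\to Y^\circ$ of genus zero, distinguishing two cases.

Suppose first that $\iota'$ preserves $C$ and that its lift to $\PP^1$ fixes $0$. Set $f:=f_0$. The second fixed point of $\PP^1$ maps to a component of the fixed locus of $\iota'$. If this component had dimension at most two, then, varying $j$ in the threefold $D$, we would find a positive dimensional family of such curves through one point of $C$. This would give $z\in\bS_2(Y)$. So the component has dimension four, and the holomorphic Lefschetz formula gives $\chi(f^*T_Y)^{\iota'}=4$. The equivariant curve $\widetilde C$ has no moduli and a one-dimensional automorphism group.

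In the remaining case, glue two copies of $\PP^1$ at $0$, let the involution exchange them, and set $f:=(f_0,\iota'f_0)$. The normalization sequence gives $\chi(f^*T_Y)^{\iota'}=6-2=4$. The equivariant curve has one smoothing parameter and a two-dimensional automorphism group.

In both cases the equivariant deformations of $f$ have expected dimension three. The symplectic form gives a surjection from the obstruction space to $H^1(\omega_{\widetilde C})$. This surjection is invariant and kills all obstructions \cite[\S\S4, 6]{KL}. Hence $f$ moves in an irreducible equivariant family of dimension at least four.

After a finite base change, mark on each curve a fixed point specializing to $0$. Its image lies in the four-dimensional fixed component containing $z$. These images do not dominate that component, since $g(J')\not\subset\bS_1(Y)$. So $f$ moves in a positive dimensional family of maps through $z$. On the other hand, $f$ has no nontrivial deformation with the same image: in the first case it is birational onto its image, and in the second its node joins two distinct branches of the image. The family thus sweeps out a constant cycle surface through $z$, a contradiction.

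\medskip
\noindent{\em STEP III: Conclusion.}

We claim that $J'$ contains a prime divisor $D$ such that, for $j\in D$, the element $c_2(g(j))$ is the class of one point of $\Sigma$. In the second case of Step II, this is Theorem \ref{thm:K3}(ii). In the first case, the same theorem and (M2) give a generically finite correspondence between $J'$ and $\Sigma^2$, compatible with $c_2$. We then take for $D$ the transform of $C'\times\Sigma$, where $C'$ is a sufficiently general constant cycle curve.

By (M2), a generically finite cover of $D$ has a morphism $\pi$ to $\Sigma$ such that $c_2(g(j))=[\pi(j)]$. It is dominant, since the symplectic form does not vanish on $D$. By Theorem \ref{thm:K3}(i), the class of $g(j)$ in $\CH_0(Y)$ depends only on $[\pi(j)]$, and therefore so does $Q_x(j)$. This has two consequences. First, averaging over a multisection of $\pi$ shows that $(D,Q_x)$ has length at most one. Second, the preimage of a sufficiently general constant cycle curve gives a surface $W\subset J'$ on which $Q_x$ is constant.

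As $J'$ is simple, $D$ is ample. So for every $j\in J'$ there is a point $w\in W$ such that both $j+w$ and $j-w$ lie in $D$. The identity
\[
2Q_x(j)=Q_x(j+w)+Q_x(j-w)-2Q_x(w)
\]
now shows that $(J',Q_x)$ has length at most two.
\end{proof}

\section{Brill-Noether loci of extensions}\label{sec:BN}

\begin{defn}
Let $x=a+b$, with $a,b\in N$ nonzero. The decomposition is {\it admissible} if:
\begin{itemize}
\item[(i)] $a^2<x^2$, $b^2<x^2$ and $(a,b)\leq1$;
\item[(ii)] every $y\in N$ in the closed triangle with vertices $0,a,x$, other than these vertices, satisfies $(y,x-y)\geq2$.
\end{itemize}
\end{defn}

The definition is symmetric in $a$ and $b$, and (i) forces $a$ and $b$ to be linearly independent.

If $\Delta=4$, $8$ or $3$, set $\theta:=\sqrt{-1}$, $\sqrt{-2}$ or $\sqrt{-3}$, respectively. These discriminants have class number one, so $N$ is isometric to the ring of integers of $\QQ(\theta)$ with the quadratic form $2|x|^2$. Up to a unit, every element of $N$ lies in $\ZZ[\theta]$.

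\begin{lemma}\label{lem:lattice}
Let $\Delta\in\{3,4,8\}$. Every $x\in N$ with $x^2>4$ has an admissible decomposition. If $x_1,x_2$ are nonzero integers, then $x_1+x_2\theta$ is such a decomposition.
\end{lemma}

\begin{proof}
For the last assertion, we may assume that $x_1,x_2>0$. A point $y=y_1+y_2\theta$ of the triangle satisfies
\[
(y,x-y)=2y_1(x_1-y_1)+2|\theta|^2y_2(x_2-y_2).
\]
If the $y_i$ are integers, this is at least $2$ unless $y$ is a vertex. Otherwise $|\theta|^2=3$, both $y_i$ are halves of odd integers, and the value is at least $\frac12+\frac32$.

In general it suffices to achieve (i). Indeed, if $y$ violates (ii), then $y+(x-y)$ again satisfies (i), and its triangle is smaller. For $x=\sqrt{-3}$, take $a=(1+\theta)/2$. Every remaining $x$ is divisible by a prime number $\varpi$, so it is enough to decompose $\varpi$ into shorter vectors with $(a,b)\leq0$.

For $\varpi=2$, take $a=1+\theta$ if $|\theta|^2\leq2$, and $a=(1+\theta)/2$ otherwise. For odd $\varpi$, take $a=(\varpi-1)/2+i\theta$, where $i$ is the least positive integer such that $i^2|\theta|^2\geq(\varpi^2-1)/4$. We need
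\[
i^2|\theta|^2<\varpi^2-(\varpi+1)^2/4.
\]
For $\varpi=3$ the left side is $4$, $2$ or $3$, and the right side is $5$. For $\varpi=5$ the left side is $9$, $8$ or $12$, and the right side is $16$. For $\varpi\geq7$, use $i|\theta|<\varpi/2+\sqrt3$.
\end{proof}

For the next two results we work on the central fibre. Let $x=a+b$ be an admissible decomposition of a small class, and set $\mu:=-(a,b)\geq-1$, so that
\[
n_x=n_a+n_b-\mu-1.
\]
Order $a$ and $b$ so that their phases satisfy $\phi(a)<\phi(b)<\phi(a)+1$. For stable objects $E_a$ and $E_b$ of these classes and phases, the complex $\RHom(E_b,E_a)$ has cohomology in degrees $1$ and $2$ only, and its Euler characteristic is $\mu$.

\begin{lemma}\label{lem:unstable}
Let $E_a\to E\to E_b$ be a nonsplit extension of stable objects. If $E$ is not stable, the classes $y_1,\dots,y_s$ of its stable factors are small, and $\sum n_{y_i}<n_x$.
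\end{lemma}

\begin{proof}
The factors have phases in $[\phi(a),\phi(b)]$. Their central charges thus lie in the parallelogram spanned by $a$ and $b$, and have length at most $|x|$. By \eqref{eq:inN}, the $y_i$ are small classes in $N$.

Order the factors by decreasing phase. The partial sums $z_i:=y_1+\dots+y_i$ lie in the triangle with vertices $0,b,x$. If $z_i=b$ for some $i$, then $E$ has a semistable subobject of class $b$. This subobject maps isomorphically to $E_b$, and the extension splits. Hence $(z_i,x-z_i)\geq2$ for $0<i<s$.

The phase of $y_i$ lies between those of $z_i$ and $x-z_i$, and these two vectors make an acute angle. So $(y_i,x-z_i)\geq1$ for $0<i<s$, and $(y_1,x-z_1)\geq2$. Therefore
\[
\sum_i n_{y_i}=n_x+s-1-\sum_{i<s}(y_i,x-z_i)\leq n_x-1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:BN}
Let $X_a\subset M_0(a)$ and $X_b\subset M_0(b)$ be connected components, and set
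\[
\Theta:=\{(E_a,E_b)\in X_a\times X_b\mid\Ext^1(E_b,E_a)\neq0\}.
\]
\begin{itemize}
\item[(i)] Every component of $\Theta$ has codimension $\mu+1$. At its general point, $\Ext^1(E_b,E_a)$ is one-dimensional and the nonsplit extension is stable. These extensions dominate a component of $M_0(x)$.
\item[(ii)] Some component of $\Theta$ dominates both $X_a$ and $X_b$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Being determinantal, a component $\Theta'$ has codimension $e\leq\mu+1$. The symplectic form of $X_a\times X_b$ has rank at least $2(n_a+n_b-e)\geq2n_x$ on it. By Lemma \ref{lem:unstable} and (M2), all nonsplit extensions over a general point of $\Theta'$ are stable. Comparing ranks again, we find that $e=\mu+1$ and that the extensions dominate a component of $M_0(x)$.

A pencil of stable extensions gives a nonconstant map $\PP^1\to M_0(x)$. Otherwise the universal extension of $E_b\boxtimes\cO$ by $E_a\boxtimes\cO(1)$ would be of the form $E\boxtimes\cO(i)$, which forces $a=ix$. Since $c$ is constant on rational curves, they do not cover a component of $M_0(x)$. Hence $\Ext^1(E_b,E_a)$ is generically one-dimensional on $\Theta'$.

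(ii) If $\mu=-1$, then $\Theta=X_a\times X_b$. Assume that $\mu\geq0$, and let $2f$ be the least even integer such that $2f\geq\mu$.

We first show that through a general point of $X_a$ there is a smooth projective variety $V_a$ of dimension $2f$, contained in a fibre of $\fa$, on which $\sigma^f\neq0$. We take a general complete intersection of high degree in the fibre, which is symplectic. If $a$ is primitive, we only need $\mu\leq a^2-2$. This holds because $b^2<x^2$ gives $\mu<a^2/2$.

Suppose instead that $a=ia_0$, with $a_0$ primitive and $i\geq2$. Counting the moduli of the stable factors shows that the strictly semistable locus has codimension at least $2(i-1)a_0^2-2$. As this locus is $J_0$-invariant, the same bound holds in each fibre of $\fa$. Admissibility, applied to $y=(i-1)a_0$, gives
\[
\mu\leq\frac{i}{i-1}\big((i-1)a_0^2-2\big)\leq2(i-1)a_0^2-4.
\]
So $V_a$ avoids the strictly semistable locus. Define $V_b$ in the same way.

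Translate $V_a$ and $V_b$ so that $\alpha$ vanishes on them, and replace them by smooth projective generically finite covers carrying universal objects. Set $Z_a:=J_0\times V_a$ and $Z_b:=J_0\times V_b$, and let $\mathcal W$ be the complex $\RHom(E_b,E_a)$ on $Z_a\times Z_b$. We compute its Chern classes in the quotient ring
\begin{equation}\label{eq:ring}
\bigoplus_i H^{i,0}(Z_a)\otimes H^{0,i}(Z_b)
\end{equation}
of $\bigoplus_iH^{i,i}(Z_a\times Z_b)$.

The Chern character of the universal object on $Z_a\times A$ has no component in $H^{i,0}(Z_a)\otimes H^*(A)$ for $i>2$. For $i=2$ this component is given by $\sigma_{Z_a}$, and for $i=1$ by the differential of $\fa$. By Grothendieck-Riemann-Roch, the image of $\ch(\mathcal W)$ in \eqref{eq:ring} is thus $\mu+\xi_1+\xi_2$. Here $\xi_2$ is a nonzero multiple of $\sigma_{Z_a}\otimes\overline\sigma_{Z_b}$, and $\xi_1$ is pulled back from $J_0\times J_0$ and nonzero by (c). The total Chern class is therefore $\exp(\xi_1-\xi_2)$.

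Consider the component of $c_{2f+1}(\mathcal W)$ having degree $2f$ on both $V_a$ and $V_b$. Only the term $\xi_1\xi_2^f$ contributes to it, so it is a nonzero multiple of $\xi_1\cdot(\sigma_{V_a}^f\otimes\overline\sigma_{V_b}^f)$. Thus $c_{2f+1}(\mathcal W)$ is nonzero in \eqref{eq:ring}.

Away from the preimage of $\Theta$, the complex $\mathcal W$ is a vector bundle of rank $\mu<2f+1$ placed in degree two. So $c_{2f+1}(\mathcal W)$ is supported on this preimage. A cycle that fails to dominate $Z_a$ or $Z_b$ has zero image in \eqref{eq:ring}. Hence a component of the preimage dominates both. Finally, $\Theta$ has finitely many components, and the images of $Z_a$ and $Z_b$ contain general points of $X_a$ and $X_b$. This proves (ii).
\end{proof}

\begin{thm}\label{thm:dec}
Let $\Delta\in\{3,4,8\}$ and let $t$ be very general. Then $(K_t(v),c)$ is decomposable.
\end{thm}

\begin{proof}
We prove by induction on $x^2$ that, for every small $x$, the space $M_0(x)$ has a component whose continuation is decomposable. If $x^2\leq4$, then $x$ is primitive and $K_t(x)$ is a point or a $K3$ surface. The claim then follows from \eqref{eq:split} and Proposition \ref{prop:J}.

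Otherwise, choose an admissible decomposition $x=a+b$, and components $X_a$ and $X_b$ with decomposable continuations. Near $X_a\times X_b$, let $I$ be the space of nonsplit extensions over $\M\times_B\M$. Locally, it is the zero locus of a section of a vector bundle on a projective bundle, and its expected dimension relative to $B$ is $2n_a+2n_b-\mu-1$.

Take a general point of a component as in Proposition \ref{prop:BN}(ii). There the central fibre of $I$ has the expected dimension, and it dominates $X_a$, $X_b$ and a component $X_x$ of $M_0(x)$. So the three maps from $I$ to $\M$ have fibres of the least possible dimension at this point, and they are open near it. Consequently $I_t$ has a component of the expected dimension that dominates each of the three continuations. It maps generically injectively to the product of the first two, and its general fibre over the third has dimension $\mu+1$. By Lemma \ref{lem:red}, the continuation of $X_x$ has length at most $n_a+n_b-\mu-1=n_x$. This completes the induction.

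Since $M_0(v)$ is irreducible, $M_t(v)$ is decomposable, and so is its cover $J\times K_t(v)$. Let $W\subset J$ be a surface on which $Q_v$ is constant. Then $Q_v$ is also constant on all torsion translates of $W$, and these are dense in $J$. We may thus assume that $W\times K_t(v)$ meets the open set of Lemma \ref{lem:red}. By \eqref{eq:split}, the length of $K_t(v)$ is at most $n_v-2=k$.
\end{proof}

\section{Algebraically coisotropic subvarieties of manifolds of Kummer type}\label{sec:main}

Corollary \ref{cor:K}(iii) controls rational equivalence only after averaging over $\Gamma$. We now show that the averaging is unnecessary.

\begin{prop}\label{prop:Gamma}
Let $\Delta\in\{3,4,8\}$, and assume that $m$ is prime to $|\theta|^2$. For very general $t$, the group $\Gamma$ acts trivially on $\CH_0(K_t(v))$.
\end{prop}

\begin{proof}
Up to a unit, $v=x_1+x_2\theta$ with $x_1,x_2$ coprime integers, and $m=x_1^2+|\theta|^2x_2^2$. Set $a:=x_1$ and $b:=x_2\theta$. The hypothesis and the inequality $m\geq3$ show that $a$ and $b$ are nonzero, and that $a^2/2$ and $b^2/2$ are coprime. The decomposition $v=a+b$ is admissible, with $\mu=0$. Choose components $X_a$ and $X_b$, which exist by the preceding proof, and let $I$ be as there.

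\medskip
\noindent{\em STEP I: The extensions giving a very general object form a complete curve.}

Let $E\in M_0(v)$ be very general, and let $(E_a,E_b)$ be a semistable limit of pairs in the fibre $I_E$. Then $\Ext^1(E_b,E_a)\neq0$ and $c(E_a)+c(E_b)=c(E)$.

Suppose that $E_a$ or $E_b$ is strictly semistable. Their stable factors then lie in a product of moduli spaces of dimension at most $2n_a+2n_b-2=2n_v$. Moreover, $\Ext^1$ from some factor of $E_b$ to some factor of $E_a$ is nonzero. By Lemma \ref{lem:lattice} and Proposition \ref{prop:BN}(i), this condition has positive codimension in the product. This contradicts (M2), so $E_a$ and $E_b$ are stable.

By Lemma \ref{lem:unstable} and (M2), all nonsplit extensions of $E_b$ by $E_a$ are stable. The limit extension is therefore $E$. No rational curve passes through $E$, so $\Ext^1(E_b,E_a)$ is one-dimensional. Together with Proposition \ref{prop:BN}, this shows that $I_E$ is a nonempty complete curve.

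A neighbourhood of this compact fibre in $I$ is proper over a neighbourhood of $E$ in $\M$. As $I$ has at least the expected dimension, all nearby fibres are nonempty complete curves.

Now let $t$ be very general. After translating by $J$, we get the following for $E$ very general in a nonempty analytic open subset of $K_t(v)$. There is an irreducible complete curve $C$ in $I_t$, parametrizing pairs $(E_a(z),E_b(z))$, along which $\Ext^1$ is one-dimensional and the extension is $E$. By compactness, the complexes $\RHom(j_2E_b(z),j_1E_a(z))$ have cohomology in degrees $1$ and $2$ only, for all $z\in C$ and $j_1,j_2\in J$. We replace $C$ by its normalization.

\medskip
\noindent{\em STEP II: A family of zero-cycles over an abelian variety.}

Let $P$ be the identity component of
\[
\{(j_1,j_2)\in J\times J\mid\psi_a(j_1)+\psi_b(j_2)=0\}.
\]
Since $\psi_v$ is invertible, $(j_1,j_2)\mapsto j_1-j_2$ is an isogeny $P\to J$. We claim that $(\gamma,\gamma)\in P$ for all $\gamma\in\Gamma$. By continuity, it suffices to check this for $t=0$. There $(\gamma,\gamma)$ lies in the kernel of the sum of the isogenies attached to $a$ and $b$ in (c). The group of components of this kernel is killed by both $a^2/2$ and $b^2/2$. So the kernel is connected, and equals $P$.

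Let $Z\subset C\times P$ be the locus where $\Ext^1(j_2E_b(z),j_1E_a(z))\neq0$. It is the zero locus of a section of a line bundle, and it contains $C\times\{0\}$. We claim that $Z$ dominates $P$.

Otherwise $Z=C\times D$, for a divisor $D\subset P$ through $0$. For $(j_1,j_2)\in D$ near $0$, the extensions map $C$ to a small neighbourhood of $E$, hence to a point. The sums $c(E_a(z))+c(E_b(z))$ and $\alpha(E_a(z))+\alpha(E_b(z))$ are constant on $C$. By \eqref{eq:action}, it follows that
\[
\langle j_1-j_2,\ \alpha(E_a(z))-\alpha(E_a(z'))\rangle=0\qquad\text{for all }z,z'\in C.
\]
These elements $j_1-j_2$ generate $J$, since $J$ is simple. If $\alpha(E_a(z))$ were not constant, its differences would generate $\sK^-$, and the pairing would vanish. This is impossible, because $Q_v$ induces a symplectic form. So $\alpha(E_a(z))$ is constant on $C$.

Let $\Theta'$ be the divisor in the product of the continuations of $X_a$ and $X_b$ swept out by the deformations of $C$. At a general point, the tangent line of $C$ is the symplectic orthogonal of the tangent space of $\Theta'$. We have just seen that this line lies in the kernel of the differential of $\alpha(E_a)$. By \eqref{eq:split}, the orthogonal of that kernel is tangent to the orbit of $J\times\{0\}$. Hence $\Theta'$ is invariant under $J\times\{0\}$. It is also invariant under the diagonal action, so $Z=C\times P$. This is a contradiction, and the claim follows.

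\medskip
\noindent{\em STEP III: Conclusion.}

Choose an irreducible closed subset $Z'\subset Z$ that is generically finite over $P$, of degree $e>0$. Taking extensions gives a rational map $Z'\dashrightarrow M_t(v)$. For every $\gamma\in\Gamma$, this map is regular along the fibre over $(\gamma,\gamma)$ and sends it to $\gamma E$. By the definition of $P$, the function $\alpha$ vanishes on the image, which therefore lies in $K_t(v)$.

The resulting homomorphism $\CH_0(P)\to\CH_0(K_t(v))$ takes $[(\gamma,\gamma)]$ to $e[\gamma E]$. A torsion point of $P$ has the same class as the origin, so $[\gamma E]=[E]$. This relation holds on a countable union of closed subsets of $K_t(v)$, and that union contains a very general point of an analytic open set. It therefore holds everywhere.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,H)$ be a primitively polarized manifold of Kummer type of dimension $2k\geq4$ satisfying \eqref{eq:types}. Then $\dim\bS_r(X)=2k-r$ for $0\leq r\leq k$. If $(X,H)$ is very general, it admits a correspondence as in Theorem \ref{due}.
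\end{thm}

\begin{proof}
The primitive curve class $H/\dv(H)$ has square $\Delta/2m$, with $\Delta=4$, $8$ or $3$. The monodromy group contains all orientation preserving isometries of determinant one that act trivially on the discriminant group \cite[Thm.~1.4]{M3}. By Eichler's criterion, a parallel transport operator therefore takes $H/\dv(H)$ to a class $R=L-l\,\mathfrak r_k$ on some $K^k(A)$, where $L$ is a primitive polarization and $l$ may be changed by any multiple of $2m$. For large $l$, condition \eqref{eq:d} holds.

We have $\dv(H)=2m/\gcd(2m,l)$ and $l^2\equiv-\Delta\pmod{4m}$. Together with \eqref{eq:types}, this shows that $m$ is odd if $\Delta=8$, and prime to $3$ if $\Delta=3$. So Proposition \ref{prop:Gamma} applies. By Corollary \ref{cor:K}(i) and \cite[Cor.~7.4]{M2}, the manifold $K:=K_t(v)$, with its ample generator, is a very general point of the component of the moduli space containing $(X,H)$.

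By Corollary \ref{cor:K}(iii) and Proposition \ref{prop:Gamma}, two points of $K$ with the same image under $c$ are rationally equivalent. By Theorem \ref{thm:dec}, there is a diagram \eqref{eq:corr} with $Z=K$ and $e=k$, which we may take to be projective. This proves the second assertion.

Choose constant cycle curves $C_i\subset\Sigma_i$ such that
\[
C_1\times\dots\times C_r\times\Sigma_{r+1}\times\dots\times\Sigma_k
\]
meets the image of the locus where both maps in \eqref{eq:corr} are \'etale. Its transform in $K$ contains a subvariety of dimension $2k-r$ that is covered by constant cycle subvarieties of dimension $r$.

This property specializes to $X$. Indeed, a very general fibre of a family is abstractly isomorphic to the geometric generic fibre. So the subvariety and its covering family exist over the generic point of a trait with special fibre $X$, possibly after a base change. The flat limit of the subvariety has dimension $2k-r$. Each of its points lies on a limit of members of the covering family. Such a limit has dimension $r$, and it is constant cycle because rational equivalence specializes. Thus $\dim\bS_r(X)\geq2k-r$. The opposite inequality, and the fact that these subvarieties are algebraically coisotropic, follow from \cite[Thm.~1.3]{V2}.
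\end{proof}

\end{document}
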